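\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\Sig}{\Sigma_{\alpha,\lambda}}
\newcommand{\Iiso}{\mathcal I_{\mathrm{iso}}}
\newcommand{\Biso}{\mathcal B_{\mathrm{iso}}}
\newcommand{\lbox}{\underline{\dim}_{\mathrm B}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm B}}
\newcommand{\dimH}{\dim_{\mathrm H}}\newcommand{\pdim}{\dim_{\mathrm P}}
\DeclareMathOperator{\meas}{meas}\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Double singularity and fractal dimensions]{Double singularity and a short proof of the\\
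dimension bounds for extended Harper operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Becker, Jitomirskaya and Krasovsky showed that a zero-measure spectrum of the extended Harper
model has finite $1/2$-dimensional Hausdorff measure and lower box dimension at most $1/2$, with
$1/3$ in place of $1/2$ on the isotropic critical boundary. We give a short, self-contained proof
for all irrational frequencies, treating all couplings at once. An $\mathrm{SU}(2)$ gauge turns two
copies of the operator into a Jacobi matrix that is singular together with its Aubry dual. In this
gauge the phase derivative is the commutator with one fixed Toeplitz matrix. The min--max
principle then covers the spectrum by $q_n$ intervals of total length $O(q_n^{-1})$, or
$O(q_n^{-2})$ on the isotropic critical boundary, where $q_n$ is any continued fraction
denominator of the frequency.
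\end{abstract}
\maketitle

\section{Introduction}

Adding diagonal hopping to Harper's model of a lattice electron in a magnetic field leads to the
extended Harper operator \cite{Th,HTHK}. Given an irrational frequency $\alpha$, a phase $\theta$
and couplings $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in[0,\infty)^3$, it acts on $\ell^2(\Z)$ by
\begin{align*}
 (H_{\alpha,\theta,\lambda}u)_j&=\overline{c_{j-1}}\,u_{j-1}
   +2\cos(2\pi(\theta+j\alpha))\,u_j+c_ju_{j+1},\\
 c_j&=\lambda_1e^{-2\pi i(\theta+j\alpha+\alpha/2)}+\lambda_2
   +\lambda_3e^{2\pi i(\theta+j\alpha+\alpha/2)}.
\end{align*}
Its spectrum $\Sig$ is the same for all $\theta$. Put $\Lambda=\lambda_1+\lambda_3$, and let
$\mathcal C_0$ be the union of the four sets
\begin{align*}
 \mathcal L_{\mathrm I}&=\{\Lambda=1\ge\lambda_2\},&
 \mathcal L_{\mathrm{II}}&=\{\lambda_2=1\ge\Lambda\},\\
 \mathcal L_{\mathrm{III}}&=\{\Lambda=\lambda_2\ge1\},&
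 \Iiso&=\{\lambda_1=\lambda_3,\ \Lambda\ge\max(1,\lambda_2)\}.
\end{align*}
These are the couplings for which $\Sig$ has Lebesgue measure zero (see \cite{AJM,BJK2}; we do not
use this fact). The isotropic critical boundary is
\[
 \Biso=\{\lambda_1=\lambda_3,\ \Lambda=\max(1,\lambda_2)\}.
\]

At $\lambda=(0,1,0)$ one has the critical almost Mathieu operator. Last \cite{Last} bounded the
Hausdorff dimension of its spectrum by $1/2$ for a class of well approximable frequencies. Becker,
Jitomirskaya and Krasovsky \cite{BJK1} did so for every irrational frequency, and in \cite{BJK2}
they extended the bound to all of $\mathcal C_0$. A positive lower bound for the critical almost
Mathieu operator at almost every frequency is due to Qu and Wang \cite{QW}.

The scheme of \cite{BJK1,BJK2} is to pass to a \emph{singular} Jacobi matrix, one whose hopping
function has a zero, and to cut it at weak bonds. The resulting blocks are compared by means of a
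matrix $K$ whose commutator with a block is nearly the phase derivative of that block. Most of the
work in \cite{BJK2} goes into $K$. Two different matrices are needed. One of them depends on the
phase and is built from traces of an $\mathrm{SU}(2)$ cocycle. The commutators are computed
separately in the bulk, along the edges and at the corners of a block, and $\Biso$ is reached by
an additional limiting argument.

We keep the scheme and remove this work. The new point is that, if the hopping is allowed to be
a $2\times2$ matrix, the operator and its Aubry dual can be made singular \emph{simultaneously}.
The first singularity gives the weak bonds. The second gives an exact commutator identity on the
whole line, with
\[
 K_{jk}=\frac1{2\sin\pi\alpha(j-k)}\qquad(j\ne k)
\]
for every coupling and every phase. Its proof is one application of the addition formula.

\subsection{Hausdorff dimension}
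Let $\meas_t$ denote Hausdorff measure in dimension $t$, and let $\dimH$, $\pdim$, $\lbox$, $\ubox$
denote the Hausdorff, packing, lower box and upper box dimensions. Set $\varkappa=2$ if
$\lambda\in\Biso$ and $\varkappa=1$ otherwise. The main theorem of \cite{BJK2} reads as follows.

\begin{theorem}\label{thm:H}
If $\alpha$ is irrational and $\lambda\in\mathcal C_0$, then
\[
 \meas_{1/(1+\varkappa)}(\Sig)<\infty,\qquad \dimH\Sig\le\lbox\Sig\le\frac1{1+\varkappa}.
\]
\end{theorem}

\subsection{Box-counting dimension}
Let $p_n/q_n$ be the continued fraction convergents of $\alpha$, and let
$\tau=\limsup_n\ln q_{n+1}/\ln q_n$. We also recover \cite[Theorem~1.2]{BJK2}.

\begin{theorem}\label{thm:B}
If $\alpha$ is irrational and $\lambda\in\mathcal C_0$, then
\[
 \pdim\Sig\le\ubox\Sig\le\frac{\tau}{\varkappa+\tau},
\]
where the last fraction is read as $1$ when $\tau=\infty$.
\end{theorem}

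Section~\ref{sec:covers} constructs covers of the spectrum, and Section~\ref{sec:dim} derives both
theorems from them. No result of \cite{BJK1,BJK2} is assumed. Beyond linear algebra and elementary
facts on continued fractions and dimensions, we quote only the simplicity of the irrational
rotation algebra.

\medskip
\noindent\emph{Attribution.}
The use of weak bonds, of an approximate Lax pair and of the trace norm comes from \cite{BJK1},
where a link between the commutator and duality is also noted. The reduction in
Lemma~\ref{lem:sort} is a symmetric restatement of \cite[Lemmas~2.2 and~2.3]{BJK2}. On the
critical boundaries our matrix $A$ is, up to a scalar factor and a change of basis, the matrix $C$
of \cite[Section~2.4]{BJK2}. There it generates the entries of $K$, whereas here it is the hopping
itself. The closest precursor of our $K$ is the Toeplitz matrix used for $\Iiso$ in
\cite[Section~2.5]{BJK2}. Lemma~\ref{lem:incl} is a form of Dirichlet--Neumann bracketing; it
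replaces the boundary-resolvent argument of \cite{BJK1}.

\section{Spectral covers at irrational frequency}\label{sec:covers}

Fix $\lambda\in\mathcal C_0$. Let $a\le b\le s$ be the numbers $1,\lambda_2,\Lambda$ arranged in
increasing order, and put
\[
 d=\sqrt{s^2-4\lambda_1\lambda_3}\in[0,s],\qquad \gamma=d+\sqrt{s^2-b^2}.
\]
We have $b=s$ on $\mathcal L_{\mathrm I}\cup\mathcal L_{\mathrm{II}}\cup\mathcal L_{\mathrm{III}}$
and $d=0$ on $\Iiso$. Thus
\begin{equation}\label{eq:crit}
 d\,(s-b)=0\ \text{ on }\mathcal C_0,\qquad \gamma=0\ \text{ on }\Biso .
\end{equation}
This is all we need to know about the four regions.

\begin{theorem}\label{thm:cover}
Let $\alpha$ be irrational, $\lambda\in\mathcal C_0$ and $n\ge2$. Then $\Sig$ is contained in a
union of $q_n$ closed intervals of total length at most
\[
 C\Bigl(\frac{\gamma}{q_n}+\frac{s}{q_n^2}\Bigr),
\]
where $C$ is an absolute constant.
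\end{theorem}

On $\mathcal C_0$ one has $\gamma\le s=\max(1,\Lambda)$. Moreover $\gamma=|\lambda_1-\lambda_3|$ and
$s=\Lambda$ on $\mathcal L_{\mathrm I}\cup\mathcal L_{\mathrm{III}}$, while
$\gamma=\sqrt{1-4\lambda_1\lambda_3}$ and $s=1$ on $\mathcal L_{\mathrm{II}}$. So
Theorem~\ref{thm:cover} contains the three estimates of \cite[Theorem~2.1]{BJK2}, with $q_n$
intervals instead of $q_n+q_{n-1}$. On the critical boundaries, the same rates appear for rational
bandwidths in \cite[Section~III]{HTHK}.

\subsection{Reduction to a doubly singular family}
We begin with the familiar fact that any gauge field on a line can be removed.

\begin{lemma}\label{lem:gauge}
Let $X$ be a bounded self-adjoint tridiagonal matrix, indexed by a finite or infinite interval of
$\Z$, with $m\times m$ entries $X_{jj}=v_jI$ and $X_{j,j+1}=\rho_jU_j$, where $\rho_j\ge0$ and
$U_j$ is unitary. Then $X$ is unitarily equivalent to the direct sum of $m$ copies of the scalar
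Jacobi matrix with diagonal $v_j$ and hopping $\rho_j$.
\end{lemma}

\begin{proof}
Choose unitaries $G_j$ with $G_{j+1}=U_j^*G_j$. Then $G_j^*X_{jj}G_j=v_jI$ and
$G_j^*X_{j,j+1}G_{j+1}=\rho_jI$.
\end{proof}

From now on we write
\[
 \omega=2\pi\alpha,\qquad v(t)=2a\cos t,\qquad c(t)=b+s\cos t+id\sin t .
\]

\begin{lemma}\label{lem:sort}
For every $t\in\R$, the Jacobi operator on $\ell^2(\Z)$ with diagonal $v(t+j\omega)$ and hopping
$c(t+j\omega+\omega/2)$ has spectrum $\Sig$.
\end{lemma}

\begin{proof}
For this proof, let $a,b,s\ge0$ be arbitrary subject to $s^2\ge4\lambda_1\lambda_3$, and let $d$ be
either square root of $s^2-4\lambda_1\lambda_3$. The operator in question is $Q+Q^*$, where
\[
 Q=aS+bT+\tfrac{s+d}2\,e^{i\omega/2}ST+\tfrac{s-d}2\,e^{-i\omega/2}S^{-1}T,
 \qquad (Su)_j=e^{i(t+j\omega)}u_j,\quad (Tu)_j=u_{j+1}.
\]
For irrational $\alpha$, the universal $C^*$-algebra generated by two unitaries with
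$TS=e^{i\omega}ST$ is simple \cite[Theorem~VI.1.4]{Dav}. Hence $\spec(Q+Q^*)$ is the same for all
pairs of unitaries obeying this relation. In particular, it does not depend on $t$. By
Lemma~\ref{lem:gauge}, it depends on $c$ only through
\begin{equation}\label{eq:mod}
 |c(t)|^2=b^2+s^2+2bs\cos t-4\lambda_1\lambda_3\sin^2t .
\end{equation}
So the sign of $d$ is irrelevant, and we may denote the spectrum by $\sigma(a,b,s)$. By
definition, $\Sig=\sigma(1,\lambda_2,\Lambda)$.

The pair $(T^{-1},S)$ obeys the same relation as $(S,T)$, and substituting it in $Q+Q^*$ changes
$(a,b,s,d)$ into $(b,a,s,-d)$. This is Aubry duality: $\sigma(a,b,s)=\sigma(b,a,s)$. Since
\eqref{eq:mod} is symmetric in $b$ and $s$, we also have $\sigma(a,b,s)=\sigma(a,s,b)$ when $b\ge s$.
These two moves put $(1,\lambda_2,\Lambda)$ in increasing order.
\end{proof}

We return to the ordered values $a\le b\le s$. Choose $t_0\in\R$ with $\cos t_0=-b/s$, and
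$z\in\C$ with $|z|=1$ and $\re z=-a/s$. By \eqref{eq:crit}, $d\sin t_0=0$, so $c(t_0)=0$. Define
\[
 A(t)=\begin{pmatrix} z\,(b+s\cos t)& d\sin t\\ -d\sin t& \bar z\,(b+s\cos t)\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:A}
 A(t)^*A(t)=|c(t)|^2I,\qquad A(t)+v(t)I+A(t)^*=-\frac{2ab}{s}\,I .
\end{equation}
Put $h_1=A$, $h_0=vI$, $h_{-1}=A^*$, and $h_r=0$ for $|r|>1$. For $x\in\R$, let $\bH(x)$ be the
self-adjoint operator on $\ell^2(\Z;\C^2)$ with entries
\[
 \bH(x)_{jk}=h_{k-j}\bigl(t_0+x+(j+k-1)\omega/2\bigr).
\]
Its hopping is $\bH(x)_{j,j+1}=A(t_0+x+j\omega)$. By the first identity in \eqref{eq:A}, $A$ is
$|c|$ times a unitary matrix. Lemmas~\ref{lem:gauge} and~\ref{lem:sort} therefore give
\[
 \spec\bH(x)=\Sig\qquad\text{for all }x .
\]

The family $\bH$ is singular because $A(t_0)=0$. The second identity in \eqref{eq:A} says that the
symbol $\sum_rh_r(t)e^{ir\xi}$ does not depend on $t$ when $\xi=0$. In other words, the hopping of
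the Aubry dual has a zero too. We use this through the next lemma. Let
\[
 K_{jk}=g_{j-k}I,\qquad g_0=0,\qquad g_m=\frac1{2\sin(m\omega/2)}\quad(m\ne0).
\]
The infinite matrix $K$ is skew-Hermitian. It need not be bounded, but its products with the
tridiagonal matrix $\bH(x)$ involve only finite sums.

\begin{lemma}\label{lem:lax}
We have $\bH'(x)=[K,\bH(x)]$, entry by entry.
\end{lemma}

\begin{proof}
Each $h_r$ is a trigonometric polynomial of degree at most one, so
\[
 h_r(y+\varphi)-h_r(y-\varphi)=2\sin\varphi\;h_r'(y).
\]
Fix $j,k$, and write $y=t_0+x+(j+k-1)\omega/2$ and $m=m(r)=j-k+r$. Then
\begin{align*}
 [K,\bH]_{jk}&=\sum_r\bigl(K_{j,k-r}\bH_{k-r,k}-\bH_{j,j+r}K_{j+r,k}\bigr)\\
 &=\sum_r g_m\bigl(h_r(y-m\omega/2)-h_r(y+m\omega/2)\bigr)
 =-\sum_{r\ne k-j}h_r'(y).
\end{align*}
Since $\sum_rh_r'=0$ by \eqref{eq:A}, this equals $h_{k-j}'(y)=\bH'(x)_{jk}$.
\end{proof}

\subsection{Cutting into blocks}
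Fix $n\ge2$ and write $q=q_n$. We recall from \cite{Kh} that the numbers $\delta_k=q_k\alpha-p_k$
alternate in sign, that $|\delta_k|<1/q_{k+1}$, and that
\begin{equation}\label{eq:sep}
 \dist(r\alpha,\Z)\ge|\delta_{n-1}|>\frac1{2q}\qquad(0<r<q).
\end{equation}
Our blocks will have lengths $N_1=q_{n-1}$ and $N_2=q_n-q_{n-1}$. Both are less than $q$, so that
\eqref{eq:sep} will control every small denominator we meet. Set
\[
 \eta=4\pi/q,\qquad J=[-\eta,\eta],\qquad \beta=\max_{|x|\le2\eta}|c(t_0+x)| .
\]
Modulo $2\pi$ we have $N_1\omega\equiv\xi_1:=2\pi\delta_{n-1}$ and
$N_2\omega\equiv\xi_2:=2\pi(\delta_n-\delta_{n-1})$. The numbers $\xi_1,\xi_2$ lie in $J$ and have
opposite signs.

Let $\Pi_j$ be the orthogonal projection onto the copy of $\C^2$ at site $j$. For
$N\in\{N_1,N_2\}$, let $B_N(x)$ be the restriction of $\bH(x)$ to the sites $1,\dots,N$, and put
\[
 B_N^\pm(x)=B_N(x)\pm\beta P,\qquad P=\Pi_1+\Pi_N .
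\]
Writing $\mu_1\le\mu_2\le\cdots$ for the eigenvalues of a Hermitian matrix, define
\[
 I_{N,j}=\Bigl[\min_{x\in J}\mu_j(B_N^-(x)),\ \max_{x\in J}\mu_j(B_N^+(x))\Bigr],
 \qquad 1\le j\le2N .
\]
By Lemma~\ref{lem:gauge}, the eigenvalues of $B_N^\pm(x)$ come in equal pairs, so
$I_{N,2j-1}=I_{N,2j}$. Hence the union $\mathcal U$ of all the $I_{N,j}$, for both lengths $N$, is a
union of $N_1+N_2=q$ closed intervals.

\begin{lemma}\label{lem:incl}
We have $\Sig\subset\mathcal U$.
\end{lemma}

\begin{proof}
If $x\in J$, then one of $x+\xi_1$, $x+\xi_2$ lies in $J$, and so does one of $x-\xi_1$, $x-\xi_2$.
Starting from $m_0=0$ and moving in both directions, we find integers $m_k$, $k\in\Z$, such that
\[
 m_{k+1}-m_k\in\{N_1,N_2\},\qquad m_k\omega\equiv x_k\ (\mathrm{mod}\ 2\pi)\ \text{ with }x_k\in J .
\]
The restriction of $\bH(0)$ to the sites $m_k<j\le m_{k+1}$ is the block $B_{m_{k+1}-m_k}(x_k)$.
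The bond joining it to the previous block contributes to the quadratic form a term of size
\[
 \bigl|2\re\langle u_{m_k},A(t_0+x_k)u_{m_k+1}\rangle\bigr|
 \le\beta\bigl(|u_{m_k}|^2+|u_{m_k+1}|^2\bigr).
\]
So the restriction $X_L$ of $\bH(0)$ to the sites $m_{-L}<j\le m_L$ satisfies
\[
 X_L^-\le X_L\le X_L^+,\qquad X_L^\pm:=\bigoplus_{-L\le k<L}B^\pm_{m_{k+1}-m_k}(x_k).
\]

Let $E\in\R\setminus\mathcal U$. For $x\in J$, the two numbers $\mu_j(B_N^\pm(x))$ belong to
$I_{N,j}$, so they lie strictly on the same side of $E$. Thus $X_L^-$ and $X_L^+$ have equally many
eigenvalues below $E$, and none at $E$. Since $\mu_j(X_L^-)\le\mu_j(X_L)\le\mu_j(X_L^+)$ by the
min--max principle, $E$ is not an eigenvalue of $X_L$. This shows that $\spec X_L\subset\mathcal U$
for every $L$. If $u$ is finitely supported and $L$ is large, we obtain
\[
 \|(\bH(0)-E)u\|=\|(X_L-E)u\|\ge\dist(E,\mathcal U)\,\|u\| .
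\]
Such vectors are dense and $\mathcal U$ is closed, so $E\notin\spec\bH(0)$.
\end{proof}

\subsection{The length of the cover}
We write $|X|=(X^*X)^{1/2}$, and $\|X\|_{S_1}=\Tr|X|$ for the trace norm.

\begin{lemma}\label{lem:length}
For $N\in\{N_1,N_2\}$ we have $\sum_{j=1}^{2N}|I_{N,j}|\le(8+256\pi)\beta$.
\end{lemma}

\begin{proof}
Let $\Pi=\Pi_1+\dots+\Pi_N$ and $K_N=\Pi K\Pi$. Compressing Lemma~\ref{lem:lax} to the range of
$\Pi$ and using $K^*=-K$, we get
\begin{equation}\label{eq:err}
 (B_N^\pm)'-[K_N,B_N^\pm]=\Pi KD^\pm+(\Pi KD^\pm)^*,\qquad
 D^\pm:=(I-\Pi)\bH\Pi\mp\beta P .
\end{equation}
The only nonzero entries of $(I-\Pi)\bH(x)\Pi$ are $A(t_0+x)$, in row $0$, and
$A(t_0+x+N\omega)^*$, in row $N+1$. For $x\in J$ both have norm at most $\beta$. So $D^\pm$ is a sum
of four matrices, each with a single $2\times2$ entry of norm at most $\beta$, placed in a row
$j\in\{0,1,N,N+1\}$.

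By \eqref{eq:sep}, the points $r\alpha$, $0\le r<q$, are $1/(2q)$-separated on $\R/\Z$. On either
side of $0$, the $l$-th of them is therefore at distance at least $l/(2q)$ from $0$. Since
$|2\sin\pi r\alpha|\ge4\dist(r\alpha,\Z)$, for the four values of $j$ above we have
\[
 \|\Pi K\Pi_j\|^2\le\sum_{r=1}^{N}g_r^2\le2\sum_{l\ge1}\Bigl(\frac q{2l}\Bigr)^2<q^2 .
\]
Thus $\Pi KD^\pm$ is a sum of four matrices of rank at most $2$ and norm at most $q\beta$, and
\eqref{eq:err} has trace norm at most $16q\beta$ for $x\in J$.

The matrix $Y^\pm(x)=e^{-xK_N}B_N^\pm(x)e^{xK_N}$ is unitarily equivalent to $B_N^\pm(x)$, and its
derivative is unitarily equivalent to \eqref{eq:err}. Hence
\[
 W^\pm:=\int_J\bigl|(Y^\pm)'(x)\bigr|\,dx\qquad\text{satisfies}\qquad
 \Tr W^\pm\le2\eta\cdot16q\beta=128\pi\beta .
\]
As $-|X|\le X\le|X|$ for Hermitian $X$, integration from $0$ to $x\in J$ gives
\[
 Y^-(x)\ge B_N^-(0)-W^-,\qquad Y^+(x)\le B_N^+(0)+W^+ .
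\]
By the min--max principle,
$I_{N,j}\subset[\mu_j(B_N^-(0)-W^-),\,\mu_j(B_N^+(0)+W^+)]$. Summing over $j$,
\[
 \sum_{j=1}^{2N}|I_{N,j}|\le\Tr\bigl(2\beta P+W^++W^-\bigr)\le8\beta+256\pi\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Lemmas~\ref{lem:incl} and~\ref{lem:length}, $\Sig$ is covered by $q$ closed intervals whose total
length is at most an absolute constant times $\beta$. We have $c(t_0)=0$,
$|c'(t_0)|\le s|\sin t_0|+d=\gamma$ and $|c''|\le s$. Taylor's formula gives
$\beta\le2\eta\gamma+2\eta^2s$, and $\eta=4\pi/q$.
\end{proof}

\section{From covers to dimension bounds}\label{sec:dim}

Let $\mathcal N(\varepsilon)$ be the smallest number of intervals of length $\varepsilon$ needed to
cover $\Sig$. The lower and upper box dimensions are the lower and upper limits of
$\ln\mathcal N(\varepsilon)/\ln(1/\varepsilon)$ as $\varepsilon\downarrow0$. The inequalities
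$\dimH\le\lbox$ and $\pdim\le\ubox\le1$ hold for every bounded subset of $\R$ \cite{Fal}.

By \eqref{eq:crit}, the cover in Theorem~\ref{thm:cover} has total length at most
$C_\lambda q_n^{-\varkappa}$, with $C_\lambda$ depending only on $\lambda$. Subdividing its
intervals, we find
\begin{equation}\label{eq:count}
 \mathcal N(\varepsilon)\le q_n+C_\lambda\,\varepsilon^{-1}q_n^{-\varkappa}
 \qquad(\varepsilon>0,\ n\ge2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Take $\varepsilon_n=q_n^{-1-\varkappa}$, which tends to $0$. Then \eqref{eq:count} reads
\[
 \mathcal N(\varepsilon_n)\,\varepsilon_n^{1/(1+\varkappa)}\le1+C_\lambda .
\]
This gives both $\meas_{1/(1+\varkappa)}(\Sig)\le1+C_\lambda$ and $\lbox\Sig\le1/(1+\varkappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume $\tau<\infty$. Fix $\rho>\tau$ and put $\nu=\rho/(\varkappa+\rho)$. For small
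$\varepsilon$, choose $n$ with $q_n\le\varepsilon^{-\nu}<q_{n+1}$. Then $n$ is large, so
$q_{n+1}\le q_n^\rho$, and therefore
$q_n^{-\varkappa}\le\varepsilon^{\varkappa\nu/\rho}=\varepsilon^{1-\nu}$. Now \eqref{eq:count} yields
$\mathcal N(\varepsilon)\le(1+C_\lambda)\varepsilon^{-\nu}$. Hence $\ubox\Sig\le\nu$, and we let
$\rho\downarrow\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJM} A.~Avila, S.~Jitomirskaya and C.~A.~Marx,
\emph{Spectral theory of extended Harper's model and a question by Erd\H{o}s and Szekeres},
Invent. Math. \textbf{210} (2017), 283--339.

\bibitem{BJK1} S.~Becker, S.~Jitomirskaya and I.~Krasovsky,
\emph{Critical almost Mathieu operator: hidden singularity, gap continuity, and the Hausdorff
dimension of the spectrum}, arXiv:1909.04429.

\bibitem{BJK2} S.~Becker, S.~Jitomirskaya and I.~Krasovsky,
\emph{Hidden singularity and fractal dimensions for extended Harper operators},
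arXiv:2610.35822.

\bibitem{Dav} K.~R.~Davidson, \emph{$C^*$-algebras by example},
Fields Institute Monographs 6, Amer. Math. Soc., 1996.

\bibitem{Fal} K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications},
Wiley, 1990.

\bibitem{HTHK} J.~H.~Han, D.~J.~Thouless, H.~Hiramoto and M.~Kohmoto,
\emph{Critical and bicritical properties of Harper's equation with next-nearest-neighbor coupling},
Phys. Rev. B \textbf{50} (1994), 11365--11380.

\bibitem{Kh} A.~Ya.~Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{Last} Y.~Last, \emph{Zero measure spectrum for the almost Mathieu operator},
Comm. Math. Phys. \textbf{164} (1994), 421--432.

\bibitem{QW} Y.~Qu and P.~Wang,
\emph{Almost sure lower bound for the Hausdorff dimension of the spectrum of critical AMO},
arXiv:2611.33930.

\bibitem{Th} D.~J.~Thouless, \emph{Bandwidths for a quasiperiodic tight-binding model},
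Phys. Rev. B \textbf{28} (1983), 4272--4276.

\end{thebibliography}
\end{document}
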